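\documentclass[11pt]{article}
\usepackage[a4paper,left=3cm,right=3cm,top=2cm,bottom=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,dsfont}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}
\numberwithin{thm}{section}
\numberwithin{equation}{section}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\E}{\mathrm{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ind}{\mathds{1}}
\newcommand{\eig}{\textnormal{eig}}
\newcommand{\id}{\textnormal{id}}
\newcommand{\cyc}{\textnormal{cyc}}
\newcommand{\Sym}{\textnormal{Sym}}
\newcommand{\OST}{\textnormal{OST}}
\newcommand{\Po}{\textnormal{Po}}
\newcommand{\TV}{\textnormal{TV}}
\newcommand{\dt}{d_{\textnormal{TV}}}
\newcommand{\ds}{d_{\textnormal{Sep}}}
\newcommand{\be}{\mathbf{e}}

\title{Random Walks on the Symmetric Group:\\ Limit Profiles for One-sided Transposition Shuffles}
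\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the limit profile of the one-sided transposition shuffle. After $n\log n-n\log\log n+cn$ steps its total variation and separation distances both converge to $1-\exp(-e^{-c})$. The total variation result is a case of a theorem which holds uniformly over all weightings of the right hand: around its mixing time the deck is close to a uniform permutation with independently planted fixed points. We deduce the limit profile for every weight function $j^{\alpha}$, and a necessary and sufficient condition for cutoff with arbitrary weights. This proves one conjecture of Matheau-Raven on monotone weights and disproves another. It also gives the profile of the $k$-star shuffle for $k$ proportional to $n$. The main tool is a bound, independent of $n$, on the $\ell^{1}$ norms of Young's idempotents.
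\end{abstract}

\section*{Introduction}

Place $n$ cards in a pile and number the positions $1,\dots,n$ upwards. In one step of the \emph{one-sided transposition shuffle} the right hand selects a uniform position $j$, the left hand selects a uniform position $i\le j$, and the two cards are exchanged. The shuffle is due to Bate, Connor and Matheau-Raven \cite{BCM} and is the subject of Matheau-Raven's thesis \cite{MR}. They diagonalised it using the lifting technique of Dieker and Saliola \cite{DiSa}, and proved a cutoff at time $n\log n$. Their bounds \cite[Theorem 3.1.2]{MR} place the transition between $n\log n-n\log\log n$ and $n\log n$, up to errors of order $n$. They also proved cutoff when the right hand selects $j$ with probability proportional to $j^{\alpha}$, and the thesis makes two conjectures about more general weights.

The shape of the transition inside a cutoff window is called the \emph{limit profile}. For random transpositions, whose cutoff was found by Diaconis and Shahshahani \cite{DS}, Teyssier \cite{Tey} showed that the profile is a distance between two Poisson laws. Nestoridi \cite{Nes} obtained the same profile for star transpositions, and Arfaee and Nestoridi \cite{AN} studied the $k$-star shuffles which lie between these two. Jain and Sawhney \cite{JS} strengthened Teyssier's theorem by approximating the whole law of the deck by a permutation with planted fixed points, and Jain and Nestoridi \cite{JN} did the same for star transpositions. Profiles for conjugacy invariant walks and for separation distance appear in \cite{Tey2} and \cite{FN}. Nestoridi, Peng and Wong \cite{NPW} pose the profile of the one-sided transposition shuffle as an open problem, noting that the existing techniques do not apply to it.

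In this paper we solve that problem, and we do so for all weights at once. Our approximating measure is that of Jain and Sawhney, except that each position has its own chance of being planted. Like Teyssier, we evaluate finitely many terms of a Fourier expansion and bound the rest. The difference is that the $\ell^{2}$ distance diverges at the times which interest us, so the terms have to be estimated in $\ell^{1}$.

Section \ref{sec:main} states the results. Section \ref{sec:lift} studies the eigenvectors and Section \ref{sec:eig} the eigenvalues, and the two are combined in Section \ref{sec:approx}. Section \ref{sec:biased} computes profiles and decides when cutoff occurs. Section \ref{sec:sep} treats separation distance for the unbiased shuffle.

\section{Main Results}\label{sec:main}

\begin{defn}\label{def:ost}
A \emph{one-sided transposition shuffle} is a random walk on $S_n$ driven by a probability $P$ of the form
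\[
P(\sigma)=\begin{cases} h & \text{if } \sigma=\id,\\ a_j & \text{if } \sigma=(i\,j) \text{ with } i<j,\\ 0&\text{otherwise,}\end{cases}
\]
where $a_n>0$ and $h\ge 1/n$. Given positive weights $w(1),\dots,w(n)$ with sum $N_w(n)$, the \emph{biased} shuffle $\OST_{n,w}$ has $a_j=w(j)/(jN_w(n))$ and $h=\sum_{j=1}^n a_j$. The \emph{unbiased} shuffle $\OST_n$ has $w\equiv1$.
\end{defn}

The numbers $a_j$ may depend on $n$ in any way. Random transpositions, star transpositions and the shuffles of \cite{AN} all belong to this class. Writing $\pi$ for the uniform distribution, we set
\[
\dt(t)=\lVert P^t-\pi\rVert_{\TV},\qquad \ds(t)=\max_{\sigma}\big(1-n!\,P^t(\sigma)\big).
\]
A non-integer number of steps is rounded down. Our first theorem shows that the unbiased shuffle mixes at the lower end of the known range, within a window of order $n$.

\begin{thm}\label{thm:unbiased}
Let $c\in\mathbb R$ and $t=n\log n-n\log\log n+cn$. The shuffle $\OST_n$ satisfies
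\[
\lim_{n\to\infty}\dt(t)=\lim_{n\to\infty}\ds(t)=1-\exp(-e^{-c}).
\]
\end{thm}

To state the general result we need some notation.

\begin{defn}
For $2\le j\le n$ and real $t\ge0$ put
\[
r_j=ja_j+\sum_{i>j}a_i,\qquad u_j=e^{-tr_j},\qquad W(t)=\sum_{j=2}^n u_j .
\]
Let $F\subseteq\{2,\dots,n\}$ contain each $j$ independently with probability $u_j$, and let $\nu_t$ be the law of a permutation chosen uniformly among those fixing $F$ pointwise. Finally, with $\xi_2,\dots,\xi_n$ independent Bernoulli variables of mean $1/n$, put
\[
\Delta(t)=\E\Big(1-\prod_{j=2}^n(1-u_j+nu_j\xi_j)\Big)^{+}.
\]
\end{defn}

For a biased shuffle, $r_j$ is the probability that at least one hand selects position $j$ in a given step. Thus $F$ imitates the set of untouched cards.

\begin{thm}\label{thm:main}
The following limits hold as $n\to\infty$, uniformly over all one-sided transposition shuffles on $S_n$. The suprema are over integers $t\ge 0$.
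\begin{enumerate}
\item[(i)] For every fixed $B$ we have $\sup_{t:\,W(t)\le B}\lVert P^t-\nu_t\rVert_{\TV}\to0$.
\item[(ii)] We have $\sup_{t}|\dt(t)-\Delta(t)|\to0$.
\end{enumerate}
\end{thm}

Recall that there is a \emph{cutoff} at time $t_n$ if $\dt(\gamma t_n)$ tends to $1$ for every $\gamma\in(0,1)$ and to $0$ for every $\gamma>1$.

\begin{thm}\label{thm:cutoff}
Let $r_*=\min_j r_j$ and define $t_*$ by $W(t_*)=1/2$. A sequence of one-sided transposition shuffles has a total variation cutoff if and only if $r_*t_*\to\infty$. In that case the cutoff is at time $t_*$, with a window of order at most $1/r_*$.
\end{thm}

The eigenvalues of $P$ are indexed by standard Young tableaux $T$ of size $n$, and the spectral projections are Young's idempotents $E_T\in\mathbb R[S_n]$. Let $d_\lambda$ be the number of standard tableaux of shape $\lambda$. For $T$ of shape $\lambda$, the Cauchy--Schwarz inequality gives $\sum_\sigma|E_T(\sigma)|\le\sqrt{d_\lambda}$. This has order $n^{k/2}$ when $k$ boxes lie below the first row, with $k$ fixed. Our proofs depend on removing this power of $n$.

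\begin{thm}\label{thm:l1}
If $T$ has shape $(n-k,\mu)$ with $\mu\vdash k$, then $\sum_{\sigma\in S_n}|E_T(\sigma)|\le 64^k\sqrt{d_\mu}$.
\end{thm}

Throughout, $\lVert\cdot\rVert_1$ and $\lVert\cdot\rVert_2$ are taken with respect to counting measure, and entrywise for matrices. For a function on $S_n$ we put $\lVert f\rVert_\pi=\E_\pi|f|$. We write $[n]=\{1,\dots,n\}$ and $(n)_k=n!/(n-k)!$, and we often use the inequality $n^k\le e^k(n)_k$.

\section{Lifting Eigenvectors in \texorpdfstring{$\ell^1$}{l1}}\label{sec:lift}

\subsection{Young's Idempotents}

All tableaux are standard, and all modules are real with an invariant inner product. Let $c_T(j)$ be the column index minus the row index of the box of $T$ containing $j$. Let $T'$ be the transpose of $T$, and let $T^-$ be the result of deleting the box containing $n$. The Jucys--Murphy elements $X_j=\sum_{i<j}(i\,j)$ commute with one another, and $X_j$ commutes with $S_{j-1}$.

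We use the following classical facts \cite{Mur,OV}. If $T$ has shape $\lambda$ then $E_T$ acts on the Specht module $S^\lambda$ as the orthogonal projection onto the Young basis vector labelled by $T$, and it acts as zero on every other Specht module. Moreover,
\[
\sum_TE_T=\id,\qquad X_jE_T=c_T(j)E_T,\qquad E_{T^-}E_T=E_T,\qquad E_{T'}(\sigma)=\textnormal{sgn}(\sigma)E_T(\sigma).
\]
By Fourier inversion, any unit vector $v$ in any module with $E_Tv=v$ satisfies
\begin{equation}\label{eq:phi}
\varphi_T(\sigma):=n!\,E_T(\sigma)=d_\lambda\langle\sigma v,v\rangle .
\end{equation}
Note that $\lVert\varphi_T\rVert_\pi=\lVert E_T\rVert_1$. Since $P=h\,\id+\sum_ja_jX_j$, we have
\begin{equation}\label{eq:spectral}
P^t=\sum_T\eig(T)^tE_T,\qquad \eig(T)=h+\sum_{j=2}^na_jc_T(j)=1-\sum_{j=2}^na_j\big(j-1-c_T(j)\big),
\end{equation}
in agreement with the formulae of \cite{BCM,AN}.

Let $D(T)$ be the set of entries below the first row of $T$, and call $k=|D(T)|$ the \emph{depth} of $T$. Then $T$ has shape $\lambda=(n-k,\mu)$ for some $\mu\vdash k$. At most $d_\mu$ tableaux of this shape have a given set $D(T)=D$, and exactly $d_\mu$ do if $\min D>k$. Hence
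\begin{equation}\label{eq:dim}
\binom{n-k}{k}d_\mu\le d_\lambda\le\binom nk d_\mu .
\end{equation}
With $b_j=|D(T)\cap[j-1]|$ we also have
\begin{equation}\label{eq:content}
c_T(j)=j-1-b_j\ \text{ if } j\notin D(T),\qquad |c_T(j)+1|\le b_j\ \text{ if } j\in D(T).
\end{equation}

\subsection{Bounding the Idempotents}

Let $\Omega_{n,k}$ be the set of $k$-tuples of distinct elements of $[n]$, and let $V_{n,k}$ be the permutation module of functions on $\Omega_{n,k}$. We extend such functions by zero when convenient. By Young's rule, every constituent of $V_{n,k}$ has first row of length at least $n-k$. By Pieri's rule, the $S_{n-k}$-invariant vectors of $S^{(n-k,\mu)}$ form one copy of $S^\mu$ under the complementary subgroup $S_k$. In particular $\dim E_TV_{n,k}=d_\mu$ when $T$ has shape $(n-k,\mu)$.

The next lemma is a form of the lifting in \cite{DiSa,BCM} which distinguishes only the first row from the others.

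\begin{lemma}\label{lem:lift}
Let $T$ have depth $k\ge1$ and let $v\in E_TV_{n,k}$. For $l\in[k]$ and $y\in\Omega_{n-1,k-1}$, let $v^{(l)}(y)$ be the value of $v$ at the tuple made by inserting $n$ into $y$ in place $l$. Then $v^{(l)}\in E_{T^-}V_{n-1,k-1}$, and the following hold.
\begin{enumerate}
\item[(i)] If $n\notin D(T)$ then every $v^{(l)}$ is zero and $v\in E_{T^-}V_{n-1,k}$.
\item[(ii)] If $n\in D(T)$ then every $x\in\Omega_{n-1,k}$ satisfies
\[
\big(n-1-k-c_T(n)\big)\,v(x)=-\sum_{l=1}^k v\big((x_l\;n)x\big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
As an $S_{n-1}$-module, $V_{n,k}$ is the direct sum of $V_{n-1,k}$ and $k$ copies of $V_{n-1,k-1}$. Since $E_{T^-}$ fixes $v$, it fixes each component of $v$. In case (i) the first row of $T^-$ has length $n-k-1$, so $E_{T^-}V_{n-1,k-1}=0$. For (ii), evaluate $X_nv=c_T(n)v$ at $x$, and note that $n-1-k$ of the transpositions $(i\;n)$ fix $x$.
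\end{proof}

\begin{example}
Let $\be_j$ be the indicator of $\{j\}$ and let $\bar\be_j=(\be_1+\dots+\be_j)/j$. If $D(T)=\{j\}$ then $c_T(j)=-1$, and Lemma \ref{lem:lift} shows that $E_TV_{n,1}$ is spanned by
\[
\psi_j=\be_j-\bar\be_{j-1}.
\]
The eigenvalue is $\eig(T)=1-r_j$. The vectors $\psi_2,\dots,\psi_n$ are orthogonal, with $\lVert\psi_j\rVert_2^2=j/(j-1)$ and $\lVert\psi_j\rVert_1=2$.
\end{example}

A similar comparison of the two norms holds at every depth. For a $k$-set $A\subseteq[n]$, let $v_A$ be the restriction of $v$ to the $k!$ orderings of $A$.

\begin{lemma}\label{lem:envelope}
For every tableau $T$ of depth $k$ there are numbers $\omega_T(A)\ge0$, indexed by the $k$-subsets of $[n]$, such that $\sum_A\omega_T(A)\le8^k$ and
\[
\lVert v_A\rVert_2\le\omega_T(A)\lVert v\rVert_2\qquad\text{for all } v\in E_TV_{n,k}.
\]
\end{lemma}

\begin{proof}
We use induction on $n$. If $k=0$ or $n<3k$ we take $\omega_T\equiv1$, as $\binom nk\le8^k$. Suppose then that $k\ge1$ and $n\ge3k$. If $n\notin D(T)$ we extend $\omega_{T^-}$ by zero, using Lemma \ref{lem:lift}(i).

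Let $n\in D(T)$. For a $(k-1)$-set $C\subseteq[n-1]$ we have
\[
\lVert v_{C\cup\{n\}}\rVert_2^2=\sum_l\lVert v^{(l)}_C\rVert_2^2\le\omega_{T^-}(C)^2\lVert v\rVert_2^2,
\]
so we may put $\omega_T(C\cup\{n\})=\omega_{T^-}(C)$. By \eqref{eq:content} we have $c_T(n)\le k-2$. For $A\subseteq[n-1]$, Lemma \ref{lem:lift}(ii) and the triangle inequality therefore allow us to put
\[
\omega_T(A)=\frac1{n-2k+1}\sum_{i\in A}\omega_{T^-}(A\setminus\{i\}).
\]
Each $C$ lies in $n-k$ such sets $A$. The sum of all the $\omega_T$ is thus at most
$\big(1+\frac{n-k}{n-2k+1}\big)8^{k-1}\le3\cdot8^{k-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:l1}]
Take a unit vector $v\in E_TV_{n,k}$, so that $\langle\sigma v,v\rangle=\sum_A\langle\sigma v_A,v_{\sigma A}\rangle$. The map $v\mapsto v_A$ commutes with $\Sym(A)\times\Sym(A^c)$, and the second factor acts trivially on its image. By Pieri's rule, $v_A$ lies in a sum of copies of $S^\mu$ for $\Sym(A)$.

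A uniform $\sigma$ conditioned on $\sigma A=A'$ is uniform on a coset of $\Sym(A)\times\Sym(A^c)$. Schur's orthogonality relations now give
\[
\E_\pi\big[\langle\sigma v_A,v_{A'}\rangle^2\mid\sigma A=A'\big]\le\lVert v_A\rVert_2^2\,\lVert v_{A'}\rVert_2^2/d_\mu .
\]
The conditioning event has probability $\binom nk^{-1}$. By \eqref{eq:phi}, \eqref{eq:dim} and Lemma \ref{lem:envelope},
\[
\lVert E_T\rVert_1\le d_\lambda\binom nk^{-1}d_\mu^{-1/2}\Big(\sum_A\lVert v_A\rVert_2\Big)^2\le64^k\sqrt{d_\mu}.\qedhere
\]
\end{proof}

For fixed depth we also need the approximate form of the eigenvectors. If $x$ is an ordering of $D(T)$, write $\psi_x=\psi_{x_1}\otimes\dots\otimes\psi_{x_k}$, which is a function on $[n]^k$.

\begin{lemma}\label{lem:product}
Let $T$ have depth $k$, and suppose that all elements of $D(T)$ exceed $m$, where $m\ge3k$. Then every $v\in E_TV_{n,k}$ satisfies
\[
\Big\lVert v-\sum_xv(x)\psi_x\Big\rVert_1=O_k(1/m)\,\lVert v\rVert_2,
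\]
where the sum is over the orderings of $D(T)$.
\end{lemma}

\begin{proof}
We use induction on $k$, the case $k=0$ being trivial. By Lemma \ref{lem:lift}(i) we may assume that $n\in D(T)$. Let $\otimes_l$ denote the insertion of a tensor factor in place $l$. Lemma \ref{lem:lift}(ii) says that on $\Omega_{n,k}$ we have
\[
v=\sum_l v^{(l)}\otimes_l\Big(\be_n-\frac{n-1}{n-1-k-c_T(n)}\,\bar\be_{n-1}\Big).
\]
The fraction is $1+O_k(1/n)$, and $\lVert v^{(l)}\rVert_1=O_k(1)\lVert v\rVert_2$ by Lemma \ref{lem:envelope}. The $\ell^1$ mass of $v^{(l)}\otimes_l\psi_n$ on tuples with a repeated entry is $\frac{k-1}{n-1}\lVert v^{(l)}\rVert_1$. Hence $\lVert v-\sum_lv^{(l)}\otimes_l\psi_n\rVert_1=O_k(1/n)\lVert v\rVert_2$. Since $n>m$, the result follows on applying the inductive hypothesis to each $v^{(l)}$.
\end{proof}

\section{Eigenvalue Analysis}\label{sec:eig}

Although the $a_j$ are arbitrary, a bound on $W(t)$ forces the left hand to visit low positions often. For $1\le m\le n$ put
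\[
L_m=t\sum_{j>m}a_j .
\]
This is non-increasing in $m$, and $u_j\le e^{-L_m}$ whenever $j\le m$.

\begin{lemma}\label{lem:L}
Let $1\le m<n$ and $\delta=1-m/n$. Then $e^{-L_m}\le\big(W(t)/(\delta m)\big)^{\delta}$.
\end{lemma}

\begin{proof}
We have $tr_j=jL_{j-1}-(j-1)L_j$. Dividing by $j(j-1)$ and summing over $j>m$ gives
\[
\frac{L_m}{\delta}=\sum_{j>m}\frac{m}{\delta j(j-1)}\,tr_j .
\]
The coefficients of the $tr_j$ sum to $1$ and are at most $1/(\delta m)$. Jensen's inequality gives $e^{-L_m/\delta}\le W(t)/(\delta m)$.
\end{proof}

\begin{corollary}\label{cor:L}
Fix $B$ and $\delta\in(0,1)$. If $W(t)\le B$ then
\begin{align}
t&\ge\tfrac12n\log n-O(n),\label{eq:tbig}\\
L_{\lfloor(1-\delta)n\rfloor}&\ge\delta\log n-O(1),\label{eq:Ltop}\\
e^{-L_m}&=O(n^{-1}\log n)\quad\text{for all } m\le n/\log n,\label{eq:Lbottom}
\end{align}
with constants depending only on $B$ and $\delta$.
\end{corollary}

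\begin{proof}
Since $\sum_jr_j=2\sum_j(j-1)a_j\le2$, Jensen's inequality gives $W(t)\ge(n-1)e^{-2t/(n-1)}$, which implies \eqref{eq:tbig}. For the other bounds apply Lemma \ref{lem:L} with $m=\lfloor(1-\delta)n\rfloor$ and with $m=\lfloor n/\log n\rfloor$. In the latter case $m^{m/n}\le e$.
\end{proof}

Since $|c_T(j)|\le j-1$, equation \eqref{eq:spectral} shows that for every $m\ge1$,
\begin{equation}\label{eq:abs}
|\eig(T)|\le1-\sum_{j>m}a_j\big(j-1-|c_T(j)|\big).
\end{equation}
Fix $\varepsilon=10^{-4}$. We call a partition $\lambda$, or a tableau of that shape, \emph{large} if $\lambda_1\ge(1-\varepsilon)n$. We call it \emph{small} if neither it nor its transpose is large. Given $0\le k\le\varepsilon n$, define
\begin{equation}\label{eq:hat}
\theta=\sqrt{\frac{k+1}n},\qquad m=\lceil\theta n\rceil,\qquad
\hat u_j=\begin{cases}u_j^{1-2\theta}&\text{if } j>m,\\ e^{-(1-2\theta)L_m}&\text{if } 2\le j\le m.\end{cases}
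\end{equation}
Note that $u_j\le\hat u_j$. We write $u_D$ and $\hat u_D$ for the products over $j\in D$, and we put
\[
\overline W=\max(W(t),1),\qquad \rho=\max\big(e^{-L_{\lfloor n/2\rfloor}},e^{-2t/n}\big)\le1 .
\]

\begin{lemma}\label{lem:largeeig}
Let $n$ exceed an absolute constant, let $t\ge0$ be an integer, and let $T$ have depth $k\le\varepsilon n$ and $D(T)=D$. Then
\[
|\eig(T)|^t\le\hat u_D,\qquad|\eig(T')|^t\le\rho\,\hat u_D,\qquad\sum_{j=2}^n\hat u_j\le6\overline W(k+1)^{1/8}.
\]
\end{lemma}

\begin{proof}
We may assume that $\theta\le1/64$. Put $y_j=j\ind[j\in D]+b_j$. Exchanging the order of summation gives
\begin{equation}\label{eq:y}
t\sum_{j>m}a_jy_j=\sum_{j\in D,\;j>m}tr_j+|D\cap[m]|\,L_m=-\frac{\log\hat u_D}{1-2\theta}.
\end{equation}
Let $j>m$. If $j\in D$ then $b_j+2\le k+1\le\theta j$, so \eqref{eq:content} gives
\[
j-1-|c_T(j)|\ge j-(b_j+2)\ge(1-2\theta)(y_j+2).
\]
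If $j\notin D$ then $j-1-|c_T(j)|=y_j$, and $j-1+c_T(j)\ge y_j+2$ because $j\ge k+2$. The first claim now follows from \eqref{eq:abs} and \eqref{eq:y}. We also obtain
\begin{align*}
\eig(T')&\le1-(1-2\theta)\sum_{j>m}a_j(y_j+2),\\
-\eig(T')=\eig(T)-2h&\le1-(1-2\theta)\sum_{j>m}a_jy_j-\frac2n,
\end{align*}
which give the second claim.

Since $m/n\le2\theta$, Lemma \ref{lem:L} gives $me^{-L_m}\le2\overline Wn^{2\theta}$. By H\"older's inequality,
\[
\sum_j\hat u_j\le n^{2\theta}\big(W(t)+me^{-L_m}\big)^{1-2\theta}\le3\overline Wn^{4\theta}.
\]
If $k+1\le\sqrt n$ then $n^{4\theta}\le2$ for large $n$. Otherwise $n^{4\theta}\le n^{1/16}\le(k+1)^{1/8}$.
\end{proof}

\begin{lemma}\label{lem:smalleig}
Fix $B$ and $\delta\in(0,1/2)$, and suppose that $W(t)\le B$. If the first row and first column of $T$ have length at most $(1-2\delta)n$, then
\[
|\eig(T)|^t\le n^{-(\delta^2-o(1))n}.
\]
The same bound holds, at the same $t$, for any one-sided transposition shuffle which has the same coefficients $a_j$ for $j>(1-\delta)n$.
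\end{lemma}

\begin{proof}
For $j>m=\lfloor(1-\delta)n\rfloor$ we have $j-1-|c_T(j)|\ge\delta n$. Thus \eqref{eq:abs} gives $|\eig(T)|^t\le e^{-\delta nL_m}$, and we apply \eqref{eq:Ltop}.
\end{proof}

\section{Approximating the One-sided Transposition Shuffle}\label{sec:approx}

We now prove Theorem \ref{thm:main}. It is worth seeing first why the classical $\ell^2$ bound is of no use here. For $\OST_n$ at the time in Theorem \ref{thm:unbiased}, the partition $(n-1,1)$ alone contributes
\[
(n-1)\sum_j(1-r_j)^{2t}\sim\tfrac12e^{-2c}\log n
\]
to the squared $\ell^2$ distance.

\subsection{Large Partitions}

\begin{lemma}\label{lem:large}
Let $n$ exceed an absolute constant, let $t\ge0$ be an integer, and let $k\le\varepsilon n$. Then
\[
\sum_{T\text{ of depth }k}|\eig(T)|^t\lVert E_T\rVert_1\le\left(\frac{1000\,\overline W}{(k+1)^{1/8}}\right)^k .
\]
The corresponding sum over the transposes of these tableaux is at most $\rho$ times this bound.
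\end{lemma}

\begin{proof}
There are at most $2^k$ partitions $\mu\vdash k$, and $d_\mu\le\sqrt{k!}$. So for each set $D$, Theorem \ref{thm:l1} gives
\[
\sum_{T:\,D(T)=D}\lVert E_T\rVert_1\le64^k\sum_{\mu\vdash k}d_\mu^{3/2}\le128^k(k!)^{3/4}.
\]
By Lemma \ref{lem:largeeig} we have $\sum_{|D|=k}\hat u_D\le(6\overline W(k+1)^{1/8})^k/k!$. Multiply these bounds, and use $k!\ge((k+1)/e)^k$ and $768e^{1/4}<1000$. For the transposes recall that $\lVert E_{T'}\rVert_1=\lVert E_T\rVert_1$.
\end{proof}

For the rest of this section we fix $B\ge1$ and, unless stated otherwise, assume that $W(t)\le B$. All estimates are uniform over the shuffles and integer times satisfying this condition.

\subsection{Small Partitions}

Lemma \ref{lem:smalleig} is too weak to be summed against the dimensions of the small partitions. We avoid that sum by first showing that a tenth of the steps spread out almost all of the mass. Put $s=\lfloor t/10\rfloor$.

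\begin{lemma}\label{lem:smooth}
For every $\zeta>0$ there is $\beta>0$ such that, for large $n$, we may write $P^s=G+R$ with $G,R\ge0$ and
\[
\max_\sigma G(\sigma)\le n^{\zeta n}/n!,\qquad\lVert R\rVert_1\le(n+2)2^{-\beta n}.
\]
\end{lemma}

\begin{proof}
Choose $\delta\in(0,1/4)$ so small that $\delta+2\beta<\zeta$, where $\beta$ is the binary entropy of $2\delta$. Let $m=\lfloor(1-\delta)n\rfloor$. Write $P=qP_++(1-q)P_-$, where $P_\pm$ are probabilities and $qP_+=\sum_{j>m}a_jX_j$. As $P_+$ and $P_-$ commute, we have $P^s=\E[P_+^NP_-^{s-N}]$, where $N$ is binomial with parameters $s$ and $q$.

Let $\cyc(\sigma)$ be the number of cycles of $\sigma$. A permutation commuting with $\sigma$ is determined by its value at one point of each cycle. So the orbit of $\sigma$ under conjugation by $S_m$ has at least $m!/n^{\cyc(\sigma)}$ elements. Since $P_+^N$ is constant on these orbits,
\[
P_+^N(\sigma)\le n^{\cyc(\sigma)}/m!\le n^{\cyc(\sigma)+n-m}/n! .
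\]
Let $G_N$ be the restriction of $P_+^N$ to $\{\cyc\le2\beta n\}$, and let $G=\E[G_NP_-^{s-N}]$. Convolution with a probability cannot increase a maximum, so $G$ obeys the required bound. The remaining mass is $\tilde P^s(\cyc>2\beta n)$, where $\tilde P=qP_++(1-q)\id$.

To bound this we use the fact, familiar from work on the interchange process \cite{Toth}, that $2^{\cyc}$ is the character of $S_n$ acting on the subsets of $[n]$. The constituents of this module are the $S^{(n-k,k)}$, with multiplicity at most $n+1$ and dimension at most $\binom nk$. Those with $k\le2\delta n$ have total dimension at most $(n+1)2^{\beta n}$. On the others, Lemma \ref{lem:smalleig} applies to $\tilde P$. Taking the trace of $\tilde P^s$, we find
\[
\sum_\sigma\tilde P^s(\sigma)2^{\cyc(\sigma)}\le(n+1)2^{\beta n}+2^nn^{-(\delta^2/10-o(1))n}\le(n+2)2^{\beta n}.
\]
Markov's inequality completes the proof.
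\end{proof}

\begin{lemma}\label{lem:small}
Let $\Pi$ be the sum of $E_T$ over all small $T$. Then $\lVert P^t\Pi\rVert_1\to0$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:smooth} with $\zeta=\varepsilon^2/5$, so that $P^t\Pi=GP^{t-s}\Pi+RP^{t-s}\Pi$. The $E_T$ act on $\ell^2(S_n)$ by right multiplication as mutually orthogonal projections. The Cauchy--Schwarz inequality and Lemma \ref{lem:smalleig} with $\delta=\varepsilon/2$ therefore give, for large $n$,
\[
\lVert GP^{t-s}\Pi\rVert_1\le\sqrt{n!}\,\lVert G\rVert_2\max_{T\text{ small}}|\eig(T)|^{t-s}\le n^{\zeta n/2}\,n^{-\varepsilon^2n/5}\to0 .
\]

For the other term, H\"older's inequality gives $W(t-s)\le W(9t/10)\le Bn^{1/10}$. Put $\Lambda=1000Bn^{1/10}$. We obtain $P^{t-s}\Pi$ from the probability $P^{t-s}$ by removing the large tableaux and their transposes. So Lemma \ref{lem:large} at time $t-s$ gives
\[
\lVert P^{t-s}\Pi\rVert_1\le1+2\sum_{k\ge0}\big(\Lambda(k+1)^{-1/8}\big)^k\le\exp\big(O(n^{4/5}\log n)\big).
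\]
Here we bounded the $k$th term by $2^{-k}$ when $k\ge(2\Lambda)^8$, and by $\Lambda^{(2\Lambda)^8}$ otherwise. Since $\lVert R\rVert_1$ is exponentially small in $n$, we conclude that $\lVert RP^{t-s}\Pi\rVert_1\to0$.
\end{proof}

\subsection{Partitions of Fixed Depth}

In this subsection $k\ge1$ is fixed, and constants may depend on $k$ and $B$. For $n\times n$ matrices $H_1,\dots,H_k$, define a function on $S_n$ by
\[
\Psi(H_1,\dots,H_k)(\sigma)=n^k\sum_{x\in\Omega_{n,k}}\prod_{l=1}^kH_l(x_l,\sigma x_l).
\]
This is symmetric and multilinear in the matrices. Since $\sigma x$ is uniform on $\Omega_{n,k}$ under $\pi$, every function $K$ on $[n]^k\times[n]^k$ satisfies
\begin{equation}\label{eq:kernel}
\Big\lVert n^k\sum_{x\in\Omega_{n,k}}K(x,\sigma x)\Big\rVert_\pi\le e^k\lVert K\rVert_1 .
\end{equation}
In particular $\lVert\Psi(H_1,\dots,H_k)\rVert_\pi\le e^k\prod_l\lVert H_l\rVert_1$. We need one further bound.

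\begin{lemma}\label{lem:psi}
If the entries of $H_1$ sum to zero, then
\[
\lVert\Psi(H_1,\dots,H_k)\rVert_\pi=O(\sqrt n)\,\lVert H_1\rVert_2\prod_{l\ge2}\lVert H_l\rVert_1 .
\]
\end{lemma}

\begin{proof}
By linearity we may take $H_l=\be_{x_l}\otimes\be_{y_l}$ for $l\ge2$. We may assume that the $x_l$ are distinct and that the $y_l$ are distinct, as otherwise $\Psi=0$. Then $\Psi$ vanishes off the event that $\sigma x_l=y_l$ for all $l\ge2$, which has probability $1/(n)_{k-1}$. On this event $\Psi=n^kY$, where $Y=\sum_{i\notin\{x_2,\dots,x_k\}}H_1(i,\sigma i)$, and the rest of $\sigma$ is a uniform bijection between two sets of size $n-k+1$.

Deleting the rows $x_l$ and columns $y_l$ removes at most $2kn$ entries of $H_1$. So the conditional mean of $Y$ is at most $\sqrt{2kn}\,\lVert H_1\rVert_2/(n-k+1)$ in absolute value. By Hoeffding's formula \cite{Hoe}, the conditional variance is $\lVert H^\circ\rVert_2^2/(n-k)$, where $H^\circ$ is the orthogonal projection of the remaining submatrix onto the matrices with zero row and column sums. Hence the conditional mean of $|Y|$ is $O(\lVert H_1\rVert_2/\sqrt n)$, and the result follows.
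\end{proof}

Write $I_j(\sigma)=\ind[\sigma j=j]$, and define
\[
f_k=\sum_{T\text{ of depth }k}\eig(T)^t\varphi_T,\qquad
g_k=\sum_{\substack{D\subseteq\{2,\dots,n\}\\|D|=k}}u_D\prod_{j\in D}(nI_j-1).
\]
Expanding the product shows that $\lVert\prod_{j\in D}(nI_j-1)\rVert_\pi\le(1+e)^k$. Thus, for every $k$,
\begin{equation}\label{eq:gtail}
\lVert g_k\rVert_\pi\le\big((1+e)B\big)^k/k! .
\end{equation}

\begin{lemma}\label{lem:fixed}
For fixed $k$ we have $\lVert f_k-g_k\rVert_\pi\to0$.
\end{lemma}

\begin{proof}
We use the notation of \eqref{eq:hat}, so that $\theta$ has order $n^{-1/2}$ and $m$ has order $\sqrt n$. Each set $D$ corresponds to $O(1)$ tableaux, and each of these has $\lVert\varphi_T\rVert_\pi=O(1)$. Also $\sum_Du_D=O(1)$. Errors in functions on $S_n$ are measured in $\lVert\cdot\rVert_\pi$.

\emph{Step 1: removing low entries.} By Lemma \ref{lem:largeeig} and \eqref{eq:Lbottom},
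\[
\sum_{D:\,\min D\le m}\hat u_D\le me^{-(1-2\theta)L_m}\Big(\sum_j\hat u_j\Big)^{k-1}=O(n^{-1/2}\log n).
\]
These sets therefore contribute $o(1)$ to both $f_k$ and $g_k$. From now on we consider only sets $D$ with $\min D>m$.

\emph{Step 2: the eigenvalues.} Let $r_D=\sum_{j\in D}r_j$ and $D(T)=D$. By \eqref{eq:content} and the proof of Lemma \ref{lem:largeeig},
\[
(1-2\theta)r_D\le1-\eig(T)\le r_D .
\]
If $tr_D\le\log^2n$ then this and \eqref{eq:tbig} give $\eig(T)^t=(1+o(1))u_D$. Otherwise both $|\eig(T)|^t$ and $u_D$ are at most $\hat u_D\le e^{-\frac12\log^2n}$, and there are only $O(n^k)$ tableaux. Thus
\[
f_k=\sum_Du_D\sum_{T:\,D(T)=D}\varphi_T+o(1).
\]

\emph{Step 3: the eigenvectors.} Fix $D$, and choose an orthonormal basis of each space $E_TV_{n,k}$ with $D(T)=D$. Together these form an orthonormal family $(v_i)$ of $\sum_\mu d_\mu^2=k!$ vectors. By \eqref{eq:dim} we have $d_\lambda=(1+O(1/n))d_\mu n^k/k!$, and so \eqref{eq:phi} gives
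\[
\sum_{T:\,D(T)=D}\varphi_T(\sigma)=\frac{n^k}{k!}\sum_{y\in\Omega_{n,k}}\sum_iv_i(y)v_i(\sigma y)+O(1/n).
\]
Let $Q$ be the square matrix $(v_i(x))$, where $x$ runs over the orderings of $D$. The $\psi_x$ are orthogonal, with squared norm $1+O(1/m)$. Lemma \ref{lem:product} therefore gives $QQ^{\top}=I+O(1/m)$, and hence $Q^{\top}Q=I+O(1/m)$. Using Lemma \ref{lem:product} again,
\[
\Big\lVert\sum_iv_i\otimes v_i-\sum_x\psi_x\otimes\psi_x\Big\rVert_1=O(1/m).
\]
Put $M_j=\psi_j\otimes\psi_j$. By \eqref{eq:kernel} we conclude that $f_k=\sum_Du_D\Psi(M_j:j\in D)+o(1)$.

\emph{Step 4: replacing $M_j$.} Let $M_j^*=(\be_j-\bar\be_n)\otimes(\be_j-\bar\be_n)$. We claim that $M_j$ may be replaced by $M_j^*$ in the last expression. Both matrices have entry sum zero and $\ell^1$ norm at most $4$. Write the sum over $D$ as a sum over ordered tuples, replace one argument of $\Psi$ at a time, and sum first over the index of that argument. The other indices have total weight at most $B^{k-1}$. It is thus enough to show that
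\begin{equation}\label{eq:step4}
\Big\lVert\Psi\Big(\sum_{j\in J}u_j(M_j-M_j^*),H_2,\dots,H_k\Big)\Big\rVert_\pi\to0,
\end{equation}
uniformly over $J\subseteq\{2,\dots,n\}$ and matrices with $\lVert H_l\rVert_1\le4$. Fix $\delta\in(0,1/2)$ and split $J$ into three parts.

For $j>(1-\delta)n$ we have $\lVert M_j-M_j^*\rVert_1\le4\lVert\bar\be_{j-1}-\bar\be_n\rVert_1\le8(\delta+1/n)$. By \eqref{eq:kernel} this part contributes $O(\delta+1/n)$, with a constant independent of $\delta$.

The indices $j\le n/\log^2n$ have $\sum u_j=O(1/\log n)$ by \eqref{eq:Lbottom}, so they contribute $o(1)$.

Let $J'$ be the rest of $J$, and let $H=\sum_{j\in J'}u_j(M_j-M^*_j)$. By \eqref{eq:Ltop} we have $u_j\le n^{-\delta+o(1)}$ on $J'$, and so $\sum_{j\in J'}u_j^2\le n^{-\delta+o(1)}$. For $j\in J'$ the entries of $\bar\be_{j-1}$ and $\bar\be_n$ lie in $[0,\eta]$, where $\eta=2n^{-1}\log^2n$. The terms $\be_j\otimes\be_j$ cancel, leaving
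\[
|H(x,y)|\le\eta\big(u_x\ind[x\in J']+u_y\ind[y\in J']\big)+B\eta^2 .
\]
Consequently $\sqrt n\,\lVert H\rVert_2\le2\eta n\cdot n^{-\delta/2+o(1)}+B\eta^2n^{3/2}\to0$, and this part contributes $o(1)$ by Lemma \ref{lem:psi}. Letting $n\to\infty$ and then $\delta\to0$ proves \eqref{eq:step4}.

\emph{Step 5: evaluation.} Expand
\[
M_j^*=\be_j\otimes\be_j-\be_j\otimes\bar\be_n-\bar\be_n\otimes\be_j+\bar\be_n\otimes\bar\be_n .
\]
A choice of one of these four terms for each $j$ splits $D$ into sets $D_1,\dots,D_4$. In the sum defining $\Psi$, the coordinate belonging to $j$ must equal $j$ if $j\in D_1\cup D_2$, must equal $\sigma^{-1}j$ if $j\in D_3$, and is free if $j\in D_4$. Since the coordinates are distinct, this choice contributes
\[
(-1)^{|D_2|+|D_3|}\,\frac{(n-k+|D_4|)_{|D_4|}}{n^{|D_4|}}\;\ind[\sigma D_2\cap D_3=\emptyset]\prod_{j\in D_1}nI_j .
\]
The fraction is $1+O(1/n)$. Given that $\sigma$ fixes $D_1$ pointwise, the indicator vanishes with probability $O(1/n)$. Summing over the choices gives
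\[
\Psi(M_j^*:j\in D)=\prod_{j\in D}(nI_j-1-1+1)+O(1/n),
\]
which completes the proof.
\end{proof}

\subsubsection*{Proof of Theorem \ref{thm:main}}

Put $f_0=g_0=1$ and
\[
g=\sum_{k\ge0}g_k=\prod_{j=2}^n(1-u_j+nu_jI_j).
\]
Consider the expansion $n!P^t=\sum_T\eig(T)^t\varphi_T$. The small tableaux contribute $o(1)$ by Lemma \ref{lem:small}. The transposes of the large tableaux contribute $O(\rho)$ by Lemma \ref{lem:large}, and $\rho\to0$ by Corollary \ref{cor:L}. Lemma \ref{lem:large} and \eqref{eq:gtail} bound $\lVert f_k\rVert_\pi$ for $k\le\varepsilon n$, and $\lVert g_k\rVert_\pi$ for all $k$, by summable sequences independent of $n$. Lemma \ref{lem:fixed} therefore gives
\begin{equation}\label{eq:density}
\lVert n!P^t-g\rVert_\pi\to0 .
\end{equation}

Averaging over the random set $F$, we have
\[
g=\E\Big[n^{|F|}\prod_{j\in F}I_j\Big],\qquad n!\,\nu_t=\E\Big[(n)_{|F|}\prod_{j\in F}I_j\Big].
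\]
Hence $\lVert g-n!\nu_t\rVert_\pi=\E[n^{|F|}/(n)_{|F|}-1]$. This tends to zero by dominated convergence, since $\PP(|F|=k)\le B^k/k!$. Part (i) follows.

For (ii), first keep the assumption $W(t)\le B$. By \eqref{eq:density},
\[
\dt(t)=\E_\pi(1-n!P^t)^+=\E_\pi(1-g)^++o(1).
\]
Compare the fixed point set of a uniform permutation with a set containing each element of $[n]$ independently with probability $1/n$. Both are uniform given their size, and both sizes converge in law to a Poisson variable of mean $1$. So their total variation distance tends to zero. As $0\le(1-g)^+\le1$, we obtain $\dt(t)=\Delta(t)+o(1)$.

It remains to treat large values of $W$. The product in the definition of $\Delta(t)$ is a likelihood ratio. It shows that $\Delta(t)$ is the total variation distance between two families of independent Bernoulli variables, with means $u_j+(1-u_j)/n$ and $1/n$ respectively. For every $t\geq 0$ this gives
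\begin{equation}\label{eq:Delta}
\max\Big\{1-\frac6{W(t)},\ \frac{1-e^{-W(t)}}{e}\Big\}\le\Delta(t)\le W(t).
\end{equation}
The upper bound comes from coupling the families coordinatewise. For the first lower bound, consider the event that the sum of the variables is at least $W(t)/2$. It has probability at least $1-4/W(t)$ for the first family by Chebyshev's inequality, and at most $2/W(t)$ for the second by Markov's inequality. For the other lower bound, consider the event that all the variables vanish.

For $n>B+1$ let $t_B$ be the least integer with $W(t_B)\le B$. Since $r_j\le2$, we have $W(t_B)\ge e^{-2}B$. Both $\dt$ and $W$ are non-increasing, so for all $t<t_B$ the numbers $\dt(t)$ and $\Delta(t)$ lie between $1-6e^2/B-o(1)$ and $1$. As $B$ is arbitrary, this proves (ii). \qed

\section{Biased One-sided Transposition Shuffles}\label{sec:biased}

Theorem \ref{thm:main} reduces the total variation profile to a computation with the numbers $u_j$. The answer depends on whether the untouched cards are confined to a vanishing part of the deck.

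\begin{lemma}\label{lem:profiles}
Suppose that along a sequence of shuffles and times we have $\max_ju_j\to0$ and $W(t)\to z<\infty$. Suppose also that $\sum_{j\notin J}u_j\to0$ for some sets $J=J_n$.
\begin{enumerate}
\item[(i)] If $|J|=o(n)$ then $\dt(t)\to1-e^{-z}$.
\item[(ii)] If $|J|/n\to\beta>0$ and $u_j$ is constant on $J$, then $\dt(t)\to\lVert\Po(\beta+z)-\Po(\beta)\rVert_{\TV}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write the product in $\Delta(t)$ as $\prod_j(1-u_j)\cdot\prod_j\big(1+nu_j\xi_j/(1-u_j)\big)$. The first factor tends to $e^{-z}$. Since $\E\sum_{j\notin J}nu_j\xi_j\to0$, the part of the second factor with $j\notin J$ tends to $1$ in probability. The part with $j\in J$ equals $1$ with high probability in case (i). In case (ii) it converges in law to $(1+z/\beta)^{\Po(\beta)}$. Now apply bounded convergence and Theorem \ref{thm:main}(ii).
\end{proof}

\subsection{Limit Profiles for the Weights \texorpdfstring{$j^\alpha$}{j to the alpha}}

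Following \cite{MR}, let $N_\alpha(n)=\sum_{j\le n}j^\alpha$. Put $t_{n,\alpha}=N_\alpha(n)/n^\alpha$ for $\alpha\le1$, and $t_{n,\alpha}=N_\alpha(n)/N_{\alpha-1}(n)$ for $\alpha\ge1$. Cutoff at $t_{n,\alpha}\log n$ is proved there with a window of size $t_{n,\alpha}\log\log n$.

\begin{thm}\label{thm:alpha}
Fix $\alpha,c\in\mathbb R$ and let $w(j)=j^\alpha$. For the shuffle $\OST_{n,w}$ at time $t=t_{n,\alpha}s$ we have the following limits.
\[
\renewcommand{\arraystretch}{1.6}
\begin{array}{c|c|c}
 & s & \lim_{n\to\infty}\dt(t)\\\hline
\alpha<1 & \log n-\log\log n+c & 1-\exp\big(-e^{-c}/(1-\alpha)\big)\\
\alpha=1 & \log n+c & \lVert\Po(1+e^{-c})-\Po(1)\rVert_{\TV}\\
\alpha>1 & \log n-\frac1\alpha\log\log n+c & 1-\exp\big(-\Gamma(1+\frac1\alpha)(\alpha-1)^{-1/\alpha}e^{-c}\big)
\end{array}
\]
\end{thm}

The middle row is Teyssier's profile \cite{Tey}. The case $\alpha=0$ is the total variation statement of Theorem \ref{thm:unbiased}.

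\begin{proof}
Rounding $t$ changes $s$ by $o(1)$. We have
\[
N_\alpha(n)\,r_j=j^\alpha+\sum_{i>j}i^{\alpha-1},\qquad r_{j+1}-r_j=j(a_{j+1}-a_j).
\]
If $\alpha=1$ then $t_{n,1}r_j=1$ for all $j$, and Lemma \ref{lem:profiles}(ii) applies.

Let $\alpha<1$. Then $t_{n,\alpha}r_j$ decreases in $j$ to the value $1$. Uniformly for $j\ge n/3$ it equals $\gamma(j/n)+O(1/n)$, where
\[
\gamma(x)=x^\alpha+\int_x^1y^{\alpha-1}\,dy,\qquad\gamma'(x)=-(1-\alpha)x^{\alpha-1}.
\]
Let $J=\{j>n(1-s^{-1/2})\}$. The indices outside $J$ contribute at most $ne^{-s}e^{-(1-\alpha-o(1))\sqrt s}=o(1)$ to $W(t)$. Laplace's method then gives
\[
W(t)=(1+o(1))\,n\int_{1-s^{-1/2}}^1e^{-s\gamma(x)}\,dx+o(1)=\frac{ne^{-s}}{(1-\alpha)s}+o(1)\to\frac{e^{-c}}{1-\alpha}.
\]

Let $\alpha>1$. Then $t_{n,\alpha}r_j=1+(\alpha-1)(j/n)^\alpha+O(1/n)$ uniformly in $j$, and so
\[
W(t)\sim ne^{-s}\int_0^\infty e^{-s(\alpha-1)x^\alpha}dx\to\Gamma(1+\tfrac1\alpha)(\alpha-1)^{-1/\alpha}e^{-c}.
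\]
The indices outside $J=\{j\le ns^{-1/(2\alpha)}\}$ contribute $o(1)$. In both cases Lemma \ref{lem:profiles}(i) applies.
\end{proof}

\subsection{Cutoff for General Weight Functions}

\begin{proof}[Proof of Theorem \ref{thm:cutoff}]
Suppose that $r_*t_*\to\infty$. For $c>0$ we have $W(t_*+c/r_*)\le e^{-c}/2$ and $W(t_*-c/r_*)\ge e^c/2$, and rounding the time changes $W$ by a factor of at most $e^2$. Theorem \ref{thm:main}(ii) and \eqref{eq:Delta} give the cutoff and its window.

Suppose instead that $r_*t_*\le C$ along a subsequence. There we have $W(\lceil t_*\rceil)\le1/2$ and $W(\lfloor2t_*\rfloor)\ge e^{-2C}$. By the same two results, $\dt$ stays bounded away from $0$ and $1$ between these times. Since $t_*\to\infty$ by \eqref{eq:tbig}, there is no cutoff.
\end{proof}

The spectral gap of a walk driven by transpositions is attained on $S^{(n-1,1)}$ \cite{CLR}, so here it equals $r_*$. Theorem \ref{thm:cutoff} is therefore a form of Peres' product condition for this class.

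Section 3.6.3 of \cite{MR} makes two conjectures. Let $N'_w(n)=\sum_{j\le n}w(j)/j$. Cutoff is predicted at $(N_w(n)/N_w'(n))\log n$ when $w(j)/j$ is increasing,\footnote{We take this statement from the discussion preceding the conjecture. The displayed version has the word ``decreasing'' and an extra factor $n$, which appear to be misprints.} and at $(N_w(n)/w(n))\log n$ when $w(j)/j$ is decreasing. The prediction for increasing weights is true, and that for decreasing weights is false.

\begin{corollary}
If $w(j)/j$ is non-decreasing then $\OST_{n,w}$ has a total variation cutoff at time $(N_w(n)/N'_w(n))\log n$. If $w(j)=2^{-j}$ then $\OST_{n,w}$ has no total variation cutoff.
\end{corollary}

\begin{proof}
In the first case $r_j\ge h=N_w'(n)/N_w(n)$ for all $j$, and so $ht_*\le\log(2n)$. On the other hand \eqref{eq:Lbottom} at time $t_*$ gives $ht_*\ge L_1\ge\log n-\log\log n-O(1)$. Thus $r_*t_*\ge ht_*\sim\log n$.

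In the second case $r_j\ge ja_j=2^{n-j}r_n$, so $W(2/r_n)\le\sum_{i\ge1}e^{-2^i}<1/2$. Thus $r_*t_*\le2$. In both cases we apply Theorem \ref{thm:cutoff}.
\end{proof}

\subsection{The \texorpdfstring{$k$}{k}-star Shuffle}

The $k$-star shuffle of \cite{AN} has $h=1/n$, with $a_j=0$ for $j\le n-k$ and $a_j=a:=\frac{2(n-1)}{nk(2n-k-1)}$ for $j>n-k$.

\begin{corollary}
If $k/n\to\kappa\in[0,1)$ and $t=(\log n+c)/(ka)$, then the $k$-star shuffle satisfies
\[
\dt(t)\to\big\lVert\Po\big((1-\kappa)(1+e^{-c})\big)-\Po(1-\kappa)\big\rVert_{\TV}.
\]
\end{corollary}

\begin{proof}
We have $r_j=ka$ for $j\le n-k$ and $r_j=na$ otherwise. Hence $u_j\sim e^{-c}/n$ on $J=\{2,\dots,n-k\}$. The other $u_j$ have sum $k\big((1+o(1))e^{-c}/n\big)^{n/k}\to0$. Apply Lemma \ref{lem:profiles}(ii).
\end{proof}

The case $\kappa=0$ is due to Arfaee and Nestoridi. For $0<\kappa<1$ they conjectured the limit $\lVert\Po(1+(1-\kappa)e^{-c})-\Po(1)\rVert_{\TV}$, which corresponds to counting fixed points without regard to their positions. The true limit is different: its ratio to the conjectured one tends to $e^{\kappa}$ as $c\to\infty$. When $k/n\to1$, the same formulae give $W(t)\to e^{-c}$ if $n-k=o(n/\log n)$, but $W(t)\to0$ if $(n-k)n^{-1}\log n\to\infty$. So the profile stated in \cite{AN} for $k/n\to1$ needs a restriction on $n-k$.

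\section{Separation Distance for the One-sided Transposition Shuffle}\label{sec:sep}

We finish the proof of Theorem \ref{thm:unbiased}. Throughout this section $P=\OST_n$, the time $t$ is as in that theorem, and $s=t/n$. Thus $ne^{-s}\sim e^{-c}\log n$. Since $\ds\ge\dt$, only an upper bound is needed.

The strong stationary time of \cite[Section 3.7]{MR} waits for the right hand to visit every position, which takes $n\log n$ steps. To make use of the left hand as well, we reorder the steps and apply a marking rule of the kind introduced by Broder (see \cite[Chapter 4]{Dia}).

Let $K_j=(\id+X_j)/j$, and let $N_j$ be the number of times that the right hand selects $j$ in $t$ steps. The $K_j$ commute, so $P^t=\E[K_n^{N_n}\cdots K_1^{N_1}]$. We may therefore sample $N=(N_1,\dots,N_n)$ first, and then shuffle in \emph{stages} $j=1,\dots,n$. Stage $j$ consists of $N_j$ steps with the right hand at $j$.

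All cards start unmarked. Suppose that at some step of stage $j$ the card in position $j$ is unmarked, and the left hand selects either that card or a marked card. Then we mark the card selected by the right hand. Let $U_j$ be the number of unmarked cards in positions $1,\dots,j$ after stage $j$, with $U_0=0$.

\begin{lemma}\label{lem:mark}
We have $\ds(t)\le\PP(U_n>0)$.
\end{lemma}

\begin{proof}
Condition on $N$. We claim that after every step, given the identities and positions of the unmarked cards, the marked cards are uniformly arranged in the set $A$ of remaining positions. During stage $j$ we have $A\subseteq[j]$. Whether a step marks a card depends only on $A$ and the position selected by the left hand. A step which marks nothing applies a transposition independent of the arrangement of the marked cards, and so preserves the claim. Given that a step marks a card, the left hand is uniform on $A\cup\{j\}$, and the arrangement on $A\cup\{j\}$ becomes uniform. This proves the claim, and so $P^t(\sigma)\ge\PP(U_n=0)/n!$ for all $\sigma$.
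\end{proof}

\begin{lemma}\label{lem:unmarked}
There are events $\mathcal E$ with $\PP(\mathcal E)\to1$ and $\limsup_n\E[U_n\ind_{\mathcal E}]\le e^{-c}$.
\end{lemma}

\begin{proof}
Consider stage $j$. Let $U=U_{j-1}$, and call a step a \emph{hit} if the left hand selects one of the $U$ positions below $j$ which held unmarked cards when the stage began. We always have $U_j\le U+1$, and equality requires either $N_j=0$ or a hit at the first step.

If $N_j=1$ then $U_j-U$ is the indicator of a hit. Suppose that $N_j\ge2$. With no hit we have $U_j=U$. With exactly one hit we have $U_j=U$ if it is the first or last step. If it is any other step then $U_j=U-1$, because cards are marked both at the first step and at the step after the hit. Two or more hits have probability at most $N_j^2U^2/(2j^2)$. In all cases we obtain
\begin{equation}\label{eq:drift}
\E[U_j\mid N,\text{ stages } 1,\dots,j-1]\le\ind[N_j=0]+U\Big(1+\frac{2-N_j}{j}+\frac{2N_j^2U}{j^2}\Big).
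\end{equation}

Let $Y_j$ count the stages $i\le j$ with $U_i>U_{i-1}$, so that $U_j\le Y_j$. By the first paragraph, $\E Y_j\le(1+1/j)\E Y_{j-1}+e^{-s}$. Hence
\[
\E Y_n\le e^{-s}\sum_{i=1}^n\frac{n+1}{i+1}=O(\log^2n).
\]
Put $j_0=\lfloor n^{9/10}\rfloor$. Let $\mathcal G$ be the event that $N_j\ge1$ for all $j\le j_0$ and $N_j\le\log^2n$ for all $j$. A union bound gives $\PP(\mathcal G)\to1$, and on $\mathcal G$ we have $U_{j_0}=0$. The events $\mathcal E_j=\mathcal G\cap\{Y_j\le\sqrt n\}$ decrease in $j$, and $\mathcal E=\mathcal E_n$ has probability tending to $1$.

For $j>j_0$, inequality \eqref{eq:drift} gives
\[
\E[U_j\ind_{\mathcal E_j}\mid N]\le\ind[N_j=0]+\E[U_{j-1}\ind_{\mathcal E_{j-1}}\mid N]\exp\Big(\frac{2-N_j}j+\frac{2\sqrt n\log^4n}{j^2}\Big).
\]
The last terms in the exponent sum to $o(1)$ over $j>j_0$. Write $\ell_i=\sum_{j=i+1}^n1/j$. For $i>j_0$, the multinomial generating function gives
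\[
\E\Big[\ind[N_i=0]\prod_{j>i}e^{-N_j/j}\Big]=\Big(1-\frac1n-\frac1n\sum_{j>i}(1-e^{-1/j})\Big)^t\le(1+o(1))\,e^{-s(1+\ell_i)}.
\]
Iterating the recursion and using $\ell_i\ge(n-i)/n$, we find
\[
\E[U_n\ind_{\mathcal E}]\le(1+o(1))\,e^{-s}\sum_{i>j_0}e^{-(s-2)\ell_i}\le(1+o(1))\,e^{-s}\Big(1+\frac n{s-2}\Big)\to e^{-c}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unbiased}]
The total variation limit is the case $\alpha=0$ of Theorem \ref{thm:alpha}. Let $Z$ be the number of positions $j>n/2$ which neither hand ever selects. The cards in these positions stay unmarked, so $Z\le U_n$.

Reordering the steps does not affect the law of $Z$. For fixed $k$, one step of the original shuffle touches a given $k$-set $D$ of positions above $n/2$ with probability $\sum_{j\in D}r_j+O(n^{-2})$, which is $O(1/n)$. So $D$ is untouched with probability $(1+o(1))u_D$. The proof of Theorem \ref{thm:alpha} shows that $\sum_{j>n/2}u_j\to e^{-c}$ and $\max_j u_j\to0$. Hence $\E\binom Zk\to e^{-kc}/k!$ for every $k$, and $Z$ converges in law to $\Po(e^{-c})$.

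Fatou's lemma gives $\liminf_n\E[Z\ind_{\mathcal E}]\ge e^{-c}$. With Lemma \ref{lem:unmarked} this yields $\E[(U_n-Z)\ind_{\mathcal E}]\to0$, so $U_n=Z$ with probability tending to $1$. By Lemma \ref{lem:mark},
\[
\dt(t)\le\ds(t)\le\PP(Z>0)+o(1)\to1-\exp(-e^{-c}).\qedhere
\]
\end{proof}

\section{Further Work}

Theorem \ref{thm:main} gives no rate of convergence, whereas \cite{JS,JN} obtain polynomial rates for random and star transpositions. We have found the separation profile only for the unbiased shuffle. The conjectures of \cite{MR} on separation cutoff for $\alpha>0$, and on the hyperoctahedral group, are not addressed here. Since Theorem \ref{thm:l1} does not refer to any particular shuffle, it is available for every walk given by a polynomial in the Jucys--Murphy elements. The one-sided $k$-transposition shuffles of \cite{NPW} are a natural next case.

\begin{thebibliography}{99}
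\bibitem{AN} S. Arfaee and E. Nestoridi. Shuffling via sums of Jucys--Murphy elements. arXiv:2504.07918.
\bibitem{BCM} M. E. Bate, S. B. Connor and O. Matheau-Raven. Cutoff for a one-sided transposition shuffle. \emph{Ann. Appl. Probab.}, 31(4):1746--1773, 2021.
\bibitem{CLR} P. Caputo, T. M. Liggett and T. Richthammer. Proof of Aldous' spectral gap conjecture. \emph{J. Amer. Math. Soc.}, 23:831--851, 2010.
\bibitem{Dia} P. Diaconis. \emph{Group Representations in Probability and Statistics}. Institute of Mathematical Statistics, 1988.
\bibitem{DS} P. Diaconis and M. Shahshahani. Generating a random permutation with random transpositions. \emph{Z. Wahrsch. Verw. Gebiete}, 57(2):159--179, 1981.
\bibitem{DiSa} A. B. Dieker and F. V. Saliola. Spectral analysis of random-to-random Markov chains. \emph{Adv. Math.}, 323:427--485, 2018.
\bibitem{FN} P. E. Francis and E. Nestoridi. Limit profiles for separation distance. arXiv:2605.19084.
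\bibitem{Hoe} W. Hoeffding. A combinatorial central limit theorem. \emph{Ann. Math. Statist.}, 22:558--566, 1951.
\bibitem{JN} Vanshika Jain and E. Nestoridi. Hitting-time mixing for the star transposition shuffle. arXiv:2608.13727.
\bibitem{JS} Vishesh Jain and M. Sawhney. Hitting time mixing for the random transposition walk. arXiv preprint, 2024.
\bibitem{MR} O. Matheau-Raven. \emph{Random Walks on the Symmetric Group: Cutoff for One-sided Transposition Shuffles}. PhD thesis, University of York, 2020. arXiv:2012.05118.
\bibitem{Mur} G. E. Murphy. A new construction of Young's seminormal representation of the symmetric groups. \emph{J. Algebra}, 69:287--297, 1981.
\bibitem{Nes} E. Nestoridi. Comparing limit profiles of reversible Markov chains. \emph{Electron. J. Probab.}, 29, article 58, 2024.
\bibitem{NPW} E. Nestoridi, K. Peng and B. Wong. Mixing times of one-sided $k$-transposition shuffles. arXiv:2112.05085.
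\bibitem{OV} A. Okounkov and A. Vershik. A new approach to representation theory of symmetric groups. \emph{Selecta Math. (N.S.)}, 2:581--605, 1996.
\bibitem{Tey} L. Teyssier. Limit profile for random transpositions. \emph{Ann. Probab.}, 48(5):2323--2343, 2020.
\bibitem{Tey2} L. Teyssier. Cutoff profiles for conjugacy invariant random walks on symmetric groups. arXiv:2605.28770.
\bibitem{Toth} B. T\'oth. Improved lower bound on the thermodynamic pressure of the spin 1/2 Heisenberg ferromagnet. \emph{Lett. Math. Phys.}, 28:75--84, 1993.
\end{thebibliography}

\end{document}
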